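\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\hO}{\widehat{\roi}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dav}{\mathsf{D}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TRam}{TRam}

\title{Irreducible Zero-Divisors and Elasticities of Orders\\ in Central Simple Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

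\begin{document}
\maketitle

\begin{abstract}
Let $\roi$ be a Hermite order in a central simple algebra $A$ over a number field.
Suppose that $A$ is a quaternion algebra, or that $\roi_\fp$ is tiled whenever $A_\fp$ is not a division ring.
Barendrecht showed that $\roi$ has finite elasticity exactly when $\roi_\fp$ is hereditary wherever $A_\fp$ is not a division ring.
We give a short proof of his theorem, with a smaller upper bound for the elasticity.
The main step is to write $0$ as a product of irreducible elements in a corner of $\roi_\fp$.
The criterion extends to all Hermite orders in split algebras and in algebras of prime degree.
\end{abstract}

\section{Introduction}

A non-zero-divisor of an order $\roi$ that is not a unit factors into atoms, but the number of atoms may depend on the factorization.
The \emph{elasticity} $\rho(\roi^\bullet)$ measures this dependence.
It is the supremum of the ratios $k/l$ for which some product of $k$ atoms equals a product of $l$ atoms.
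The first question about this invariant is whether it is finite.
For orders in number fields, and for factorization theory in general, see \cite{GHK}.

Now let $\roi$ be an order in a central simple algebra $A$ of degree $n$ over a number field.
Hereditary orders were treated by Estes \cite{Est} and Smertnig \cite{Sme13,Sme19}.
Baeth and Smertnig \cite{BS} determined when a quaternion order over a discrete valuation ring has finite elasticity.
Building on this, Barendrecht \cite[Theorem 5.5]{Bar} settled the global question for Hermite orders that are quaternion orders, or are tiled at all primes where $A_\fp$ is not a division ring.

His proof passes through a transfer homomorphism to a $T$-block monoid, and uses the existence of primes in every ray class.
Tiled orders are handled by Plesken's standard forms and by row and column reductions of block matrices.
The other quaternion orders are covered by \cite[Theorem 5.8]{BS}, which rests on the parametrization of quaternion orders by ternary quadratic forms.

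In Theorem~\ref{thm:main} we prove Barendrecht's theorem without any of these tools.
The point is to factor zero-divisors as well.
In the non-hereditary cases at hand, $0$ is a product of two irreducible elements of some corner $e\roi_\fp e$ (Proposition~\ref{prop:zero}).
For tiled orders this is one $2\times2$ computation, and for the other quaternion orders it holds because the powers of the radical have zero intersection.
By compactness, irreducibility is an open condition.
Moving the two elements slightly therefore gives two atoms whose product has a long factorization.
A minimality argument lifts them to atoms of $\roi$ (Lemma~\ref{lem:lift}).
For the converse we bound the norm of an atom directly.

Besides basic properties of orders, the proof quotes three classical results: the structure theorem for hereditary orders, Bass's lemma on semilocal rings, and Fr\"ohlich's description of stably free ideals.
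It also yields the criterion for finite elasticity for all Hermite orders if $A$ is split or $n$ is prime (Corollary~\ref{cor:split}).
Remark~\ref{rem:example} shows that the theorem does not hold for arbitrary Hermite orders.

Several ingredients come from earlier work.
The two matrices in Proposition~\ref{prop:zero} are the limits of the central blocks of the atoms in \cite[Proposition 4.6]{Bar}.
Their irreducibility is the analogue for zero-divisors of \cite[Lemma 4.3]{BS}, and Lemma~\ref{lem:corner} is a coordinate-free version of \cite[Lemma 4.5]{Bar}.
Multiplying a quaternion atom by its conjugate, and dividing by means of the conductor in a local division algebra, are devices from \cite[Lemma 2.7 and Theorem 3.1]{BS}.
The link between the Hermite property and the lifting of local factorizations goes back to Nipp and Estes; see the introduction of \cite{SV}.
The Davenport constant is used as in the commutative theory \cite{GHK} and in \cite{Bar}.

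\section{Preliminaries}

\subsection{Factorizations}

Let $T$ be a cancellative monoid with unit group $T^\times$.
An \emph{atom} is a non-unit that is not a product of two non-units.
Assume that every non-unit $a$ is a product of atoms, and let $L(a)$ be the set of lengths of such products.
The \emph{elasticity} and, for $k\ge2$, the \emph{refined elasticities} of $T$ are
\[
\rho(T)=\sup_a\frac{\sup L(a)}{\min L(a)},\qquad
\rho_k(T)=\sup\{\sup L(a)\mid \min L(a)\le k\},
\]
where $a$ runs over the non-units.
Thus $\rho_k(T)\le k\rho(T)$.
If $w\colon T\to(\Z_{\ge0},+)$ is a homomorphism, then evaluating $w$ on two factorizations of one element shows that
\begin{equation}\label{eq:weight}
0<c\le w(u)\le C\ \text{ for all atoms }u\quad\Longrightarrow\quad\rho(T)\le C/c.
\end{equation}

A finite unordered sequence in a finite multiplicative abelian group $G$ is \emph{zero-sum} if its product is $1$.
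The \emph{Davenport constant} $\Dav(G)$ is the least $d$ such that every sequence of length at least $d$ has a non-empty zero-sum subsequence.
A sequence with no non-empty \emph{proper} zero-sum subsequence has length at most $\Dav(G)$, as one sees by deleting a term.

\subsection{Orders and Lattice Chains}

From now on $K$ is a number field, $S$ is a finite set of places containing the archimedean ones, and $R$ is the ring of $S$-integers.
A \emph{prime} is a non-zero prime ideal $\fp$ of $R$.
The subscript $\fp$ denotes completion, and $\pi_\fp$ is a uniformizer of $R_\fp$.
We fix a central simple $K$-algebra $A$ of degree $n$ and an $R$-order $\roi\subset A$.
The facts recalled below can be found in \cite{Rei}.

Let $\TRam(A)$ be the set of primes at which $A_\fp$ is a division ring.
Let $\fM$ be the set of primes at which $\roi_\fp$ is not hereditary.
It is finite, and it is empty exactly when $\roi$ is hereditary.
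Put
\[
\nu_\fp=v_\fp\circ\nrd,\qquad \Omega=\sum_\fp\nu_\fp .
\]
The monoids $\roi_\fp^\bullet$ and $\roi^\bullet$ of non-zero-divisors consist of the elements of non-zero reduced norm.
Their units are the elements with $\nu_\fp=0$ and with $\Omega=0$ respectively.
Hence in both monoids every non-unit is a product of atoms, and a product of $N$ non-units has a factorization of length at least $N$.

Fix a prime $\fp$ and write $A_\fp=M_m(D)$ with $D$ a division ring.
Let $\Delta$ be the valuation ring of $D$, with uniformizer $\varpi$.
An order in $A_\fp$ is \emph{tiled} if, after conjugation, it contains all diagonal matrices over $\Delta$.
By a \emph{lattice} we mean a full right $\Delta$-lattice in the column space $D^m$.
If $L$ is a lattice, $a\in A_\fp^\times$ and $aL\subset L$, then $L/aL$ has length $\nu_\fp(a)$, by elementary divisors.
A \emph{lattice chain} is a non-empty set of lattices that is totally ordered by inclusion and stable under $L\mapsto L\varpi^{\pm1}$.
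We index it as $(L_i)_{i\in\Z}$, with $L_{i+1}\subsetneq L_i$ and $L_{i+r}=L_i\varpi$.

\begin{theorem}[{\cite[Theorem 39.14]{Rei}}]\label{thm:chain}
An order in $A_\fp$ is hereditary if and only if it is the stabilizer $\{a\mid aL_i\subset L_i\text{ for all }i\}$ of a lattice chain.
\end{theorem}

The block triangular form in \cite{Rei} is obtained by choosing a basis of $L_0$ adapted to the flag that the chain induces in $L_0/L_0\varpi$.
Such bases show that two chains with the same period $r$ and the same lengths of the quotients $L_i/L_{i+1}$ differ by an element of $A_\fp^\times$.
They also show that hereditary orders are tiled.
As $\nrd(\Delta^\times)=R_\fp^\times$, it follows that $\nrd(\roi_\fp^\times)=R_\fp^\times$ for $\fp\notin\fM$.

The next lemma is due to Estes \cite{Est}. We include a proof.

\begin{lemma}\label{lem:hereditary}
Let $\fp\notin\fM$, let $a\in\roi_\fp^\bullet$ and let $0\le j\le\nu_\fp(a)$.
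Then $a$ has a left divisor $b\in\roi_\fp^\bullet$ with $\nu_\fp(b)=j$.
\end{lemma}

\begin{proof}
By induction we may take $j=1$.
Let $\roi_\fp$ be the stabilizer of $(L_i)$.
Choose a maximal family of lattices $(L_i')$ subject to
\[
aL_i\subset L_i'\subsetneq L_i,\qquad L'_{i+1}\subset L'_i,\qquad L'_{i+r}=L'_i\varpi .
\]
This is possible because $(aL_i)$ is such a family.

Suppose that some $L_i/L_i'$ has length at least $2$.
Then $L_i\cap L'_{i-1}=L'_i$, since otherwise we could enlarge $L'_i$ by one composition factor inside $L_i\cap L'_{i-1}$, and enlarge its translates $L'_i\varpi^s$ accordingly.
So $L_i/L'_i$ embeds in $L_{i-1}/L'_{i-1}$, which thus has length at least $2$ as well.
Iterating gives $L_i\cap L'_{i-s}=L'_i$ for all $s\ge0$.
This is impossible, as $L'_{i-s}\supset aL_{i-s}\supset L_i$ for large $s$.

Hence every $L_i/L'_i$ has length $1$, and $L'_i/L'_{i+1}$ has the same length as $L_i/L_{i+1}$.
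So there is a $b\in A_\fp^\times$ with $L'_i=bL_i$ for all $i$.
Then $\nu_\fp(b)=1$, and both $b$ and $b^{-1}a$ stabilize $(L_i)$.
\end{proof}

\subsection{Adeles}

Let $\hO^\bullet$ be the monoid of all $(\alpha_\fp)\in\prod_\fp\roi_\fp^\bullet$ with $\alpha_\fp$ a unit for almost all $\fp$.
Its unit group is $\hO^\times=\prod_\fp\roi_\fp^\times$.
We embed $\roi^\bullet$ diagonally, and we embed $\roi_\fp^\bullet$ by putting $1$ at all other primes.
An element of $A$ lies in $\roi$ if it lies in every $\roi_\fp$.
Therefore left divisibility between elements of $\roi^\bullet$ can be tested in $\hO^\bullet$.

Let $\widehat K^\times$ be the group of ideles away from $S$, and let $K_A^\times$ consist of the elements of $K^\times$ that are positive at the real places ramified in $A$.
The \emph{ray class group associated to $\roi$} is the finite abelian group
\[
\cC=\widehat K^\times/K_A^\times\nrd(\hO^\times).
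\]
For $\alpha\in\hO^\bullet$ let $[\alpha]\in\cC$ be the class of $\nrd\alpha$.
This homomorphism is trivial on $\roi^\bullet$ and on $\hO^\times$.
Let $g_\fp\in\cC$ be the class of the idele with entry $\pi_\fp$ at $\fp$ and $1$ elsewhere. Then
\begin{equation}\label{eq:class}
[\beta]=g_\fp^{\nu_\fp(\beta)}\qquad\text{for }\fp\notin\fM\text{ and }\beta\in\roi_\fp^\bullet .
\end{equation}

\begin{definition}
The order $\roi$ is \emph{Hermite} if its locally free right modules are free whenever they are stably free.
\end{definition}

By a theorem of Fr\"ohlich (\cite[II, p.~115]{Fro}, see also \cite[\S49]{CR}), the right ideal of $\roi$ with completions $\alpha_\fp\roi_\fp$ is stably free if and only if $[\alpha]=1$.
If this ideal is free, it equals $a\roi$ for some $a\in\roi^\bullet$.
So a Hermite order has the following property, which is all that we use of the hypothesis.
\begin{equation}\label{eq:H}
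\text{If }\alpha\in\hO^\bullet\text{ and }[\alpha]=1,\text{ then }\alpha\hO^\times\text{ contains an element of }\roi^\bullet. \tag{H}
\end{equation}

\section{The Lifting of Atoms}

In this section $\roi$ is Hermite and $\fp$ is any prime.
We show how long factorizations pass from $\roi_\fp$ to $\roi$.

\begin{lemma}\label{lem:lift}
If $\alpha$ is an atom of $\roi_\fp^\bullet$, then $\alpha\roi_\fp^\times$ contains an atom of $\roi^\bullet$.
\end{lemma}

\begin{proof}
The set $\alpha\roi_\fp^\times$ is open in $\roi_\fp$, so it meets the dense subring $\roi$.
Choose $u$ in the intersection with $\Omega(u)$ minimal.
Then $u$ is a non-unit of $\roi^\bullet$.
Suppose that it is a product of two non-units of $\roi^\bullet$.
Since $u$ is an atom of $\roi_\fp^\bullet$, one factor is a unit at $\fp$.
Call the other factor $c$, so that $\nrd\alpha\in\nrd(c)\nrd(\roi_\fp^\times)$.

Define $\gamma\in\hO^\bullet$ by $\gamma_\fp=\alpha$ and $\gamma_\fq=c$ for $\fq\ne\fp$.
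Then $[\gamma]=[c]=1$, and \eqref{eq:H} gives an element $u'\in\roi^\bullet\cap\gamma\hO^\times$.
At $\fp$ it lies in $\alpha\roi_\fp^\times$, and $\Omega(u')=\Omega(c)<\Omega(u)$.
This contradicts the choice of $u$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $k\ge2$ and let $z\in\roi_\fp^\bullet$ be a non-unit.
Assume that each power of $z$ is a left divisor of some product of $k$ atoms of $\roi_\fp^\bullet$.
Then $\rho_k(\roi_\fp^\bullet)=\rho_k(\roi^\bullet)=\infty$.
\end{proposition}

\begin{proof}
Let $h=\#\cC$ and $N\ge1$.
Choose atoms $\alpha_1,\dots,\alpha_k$ of $\roi_\fp^\bullet$ whose product has the left divisor $z^{hN}$.
This product has a factorization of length at least $N$, which proves the local claim.

Put $\epsilon_0=1$.
Applying Lemma~\ref{lem:lift} to $\epsilon_{i-1}^{-1}\alpha_i$ for $i=1,\dots,k$ in turn, we find atoms $u_i$ of $\roi^\bullet$ and units $\epsilon_i\in\roi_\fp^\times$ with $u_i=\epsilon_{i-1}^{-1}\alpha_i\epsilon_i$ in $\roi_\fp$.
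The element $a=u_1\cdots u_k$ equals $\alpha_1\cdots\alpha_k\epsilon_k$ at $\fp$, so $z^{hN}$ is a left divisor of $a$ in $\hO^\bullet$.
As $[z^h]=1$, property \eqref{eq:H} provides elements $a_j\in\roi^\bullet\cap z^{hj}\hO^\times$ for $1\le j\le N$.
In
\[
a=a_1\cdot(a_1^{-1}a_2)\cdots(a_{N-1}^{-1}a_N)\cdot(a_N^{-1}a)
\]
all factors lie in $\roi^\bullet$, and the first $N$ are non-units.
Hence $\rho_k(\roi^\bullet)\ge N$.
\end{proof}

\begin{remark}
We do not need the transfer theorem \cite[Theorem 3.1]{Bar}, but in the present notation its proof takes only a few lines.
Let $\mathcal F(\cC)$ be the monoid of sequences in $\cC$.
Define $\varphi\colon\hO^\bullet\to\mathcal F(\cC)\times\prod_{\fq\in\fM}\roi_\fq^\bullet$ by recording $\nu_\fq(\alpha)$ copies of $g_\fq$ for each $\fq\notin\fM$, and the component $\alpha_\fq$ for each $\fq\in\fM$.
This homomorphism sends only units to units.
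It is onto, since by Chebotarev's theorem each class equals $g_\fq$ for infinitely many $\fq$.
The $T$-block monoid $\mathcal B$ consists of the pairs whose total class is trivial, so by \eqref{eq:class} we have $\varphi(\alpha)\in\mathcal B$ exactly when $[\alpha]=1$.
Thus \eqref{eq:H} gives $\mathcal B=\varphi(\roi^\bullet)\mathcal B^\times$.
If $a\in\roi^\bullet$ and $\varphi(a)=b_1b_2$ in $\mathcal B$, then Lemma~\ref{lem:hereditary} gives a left divisor $\beta\in\hO^\bullet$ of $a$ with $\varphi(\beta)=b_1$, and \eqref{eq:H} gives $a_1=\beta\epsilon\in\roi^\bullet$ with $\epsilon\in\hO^\times$.
The factors $a_1$ and $a_1^{-1}a$ of $a$ map to $b_1\varphi(\epsilon)$ and $\varphi(\epsilon)^{-1}b_2$.
These properties say that $\varphi\colon\roi^\bullet\to\mathcal B$ is a transfer homomorphism.
\end{remark}

\section{Irreducible Zero-Divisors}

This section is local.
We fix a prime $\fp$, abbreviate $\Lambda=\roi_\fp\subset M_m(D)$ and $\pi=\pi_\fp$, and look for an element $z$ as in Proposition~\ref{prop:lift}.

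\begin{definition}
An element of a ring, possibly a zero-divisor, is \emph{irreducible} if it is neither a unit nor a product of two non-units.
\end{definition}

The atoms of $\Lambda^\bullet$ are the irreducible non-zero-divisors of $\Lambda$.
The ring $\Lambda$ is semilocal, so Bass's lemma \cite[(20.9)]{Lam} applies to it: if $\Lambda a+\Lambda b=\Lambda$, then $a+\Lambda b$ contains a unit.

\begin{lemma}\label{lem:corner}
Let $e\in\Lambda$ be an idempotent and put $f=1-e$.
If $x$ is irreducible in $e\Lambda e$, then $x+f$ is irreducible in $\Lambda$.
\end{lemma}

\begin{proof}
An element $y\in\Lambda$ with $yf=f$ is block triangular with diagonal blocks $eye$ and $f$.
So it is a unit if and only if $eye$ is a unit of $e\Lambda e$.
In particular $x+f$ is a non-unit.

Let $x+f=bc$.
Then $bcf=f$, so $\Lambda cf+\Lambda e=\Lambda$.
Bass's lemma gives a unit $u\in cf+\Lambda e$, and it satisfies $uf=cf$.
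After replacing $(b,c)$ by $(bu,u^{-1}c)$ we have $cf=f$, and hence $bf=bcf=f$.
Now $x=(ebe)(ece)$.
One of these factors is a unit of $e\Lambda e$, so $b$ or $c$ is a unit of $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $\Lambda$ be non-hereditary, and assume that $\Lambda$ is tiled or that $D=K_\fp$.
Then there are an idempotent $e\ne0$ of $\Lambda$, an integer $k\ge2$, and irreducible elements $x_1,\dots,x_k$ of $e\Lambda e$ with
\[
x_1\cdots x_k=0 .
\]
If $\Lambda$ is tiled or $n=2$, one can take $k=2$.
\end{proposition}

\begin{proof}
Suppose first that $\Lambda$ is not tiled, so that $A_\fp=M_n(K_\fp)$.
Write $1$ as a sum of orthogonal primitive idempotents of $\Lambda$.
If all of them had rank $1$, then $\Lambda$ would be tiled.
So one of them, say $e$, has rank $s\ge2$.
Then $\Gamma=e\Lambda e$ is an order in $M_s(K_\fp)$, and thus contains an element $y\ne0$ with $y^2=0$.
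Since $e$ is primitive and $R_\fp$ is complete, $\Gamma$ is a local ring, and its radical $J$ satisfies $\bigcap_iJ^i=0$.
Hence there is a longest expression $y=y_1\cdots y_l$ of $y$ as a product of non-units.
Its factors are irreducible, and $(y_1\cdots y_l)^2=0$.

If moreover $n=2$, then $\Gamma=\Lambda$.
Some factor $x=y_i$ has determinant $0$, so $x\bar x=0$ for $\bar x=\tr(x)-x$.
As $a\mapsto\bar a$ is an anti-automorphism of $\Lambda$, the element $\bar x$ is irreducible too.

Now suppose that $\Lambda$ is tiled.
After conjugation $\Lambda=(\varpi^{m_{ij}}\Delta)_{i,j}$ with $m_{ii}=0$.
Let $C_j\subset D^m$ be the lattice formed by the $j$-th columns of the elements of $\Lambda$.
It is generated over $\Lambda$ by the $j$-th standard basis vector.
So $\Lambda$ is the common stabilizer of the lattices $C_j\varpi^s$ with $s\in\Z$, and
\[
C_j\varpi^s\subset C_i\iff s\ge m_{ji},\qquad C_i\subset C_j\varpi^s\iff s\le-m_{ij}.
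\]
If $m_{ij}+m_{ji}\le1$ for all $i,j$, these lattices form a chain, and $\Lambda$ is hereditary by Theorem~\ref{thm:chain}.
Hence $t=m_{ij}+m_{ji}\ge2$ for some $i\ne j$.
Let $e$ be the sum of the $i$-th and $j$-th diagonal matrix units.
After a diagonal conjugation,
\[
e\Lambda e=\begin{pmatrix}\Delta&\varpi^t\Delta\\ \Delta&\Delta\end{pmatrix},
\quad\text{and we put}\quad
x_1=\begin{pmatrix}\varpi^{t-1}&\varpi^t\\1&\varpi\end{pmatrix},\quad
x_2=\begin{pmatrix}\varpi&-\varpi^t\\-1&\varpi^{t-1}\end{pmatrix}.
\]
Then $x_1x_2=0$.
The matrices in $e\Lambda e$ are triangular modulo $\varpi$, so the units are those with both diagonal entries in $\Delta^\times$.
In particular $x_1$ and $x_2$ are non-units.

Suppose that one of them equals $bc$ with non-units $b,c\in e\Lambda e$.
Then $b_{11}b_{22}$ and $c_{11}c_{22}$ lie in $\varpi\Delta$.
So do $b_{11}c_{11}$ and $b_{22}c_{22}$, because $t\ge2$.
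Consequently $b_{11},c_{22}\in\varpi\Delta$ or $b_{22},c_{11}\in\varpi\Delta$.
In the first case the upper right entry $b_{11}c_{12}+b_{12}c_{22}$ lies in $\varpi^{t+1}\Delta$.
In the second case the lower left entry $b_{21}c_{11}+b_{22}c_{21}$ lies in $\varpi\Delta$.
Neither holds for $x_1$ or $x_2$, so both are irreducible.
\end{proof}

\begin{corollary}\label{cor:local}
In the situation of Proposition~\ref{prop:zero}, put $f=1-e$ and $z=\pi e+f$.
Then $z$ is a non-unit of $\Lambda^\bullet$, and each power of $z$ is a left divisor of some product of $k$ atoms of $\Lambda^\bullet$.
\end{corollary}

\begin{proof}
The first claim holds because $e\neq0$.
The non-units of $\Lambda$ are given by the condition $\nrd a\in\pi R_\fp$, so they form a compact open set $X$.
The set $X\cdot X$ of products of two non-units is compact as well.
Hence the set $X\setminus(X\cdot X)$ of irreducible elements is open.

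By Lemma~\ref{lem:corner} each $x_i+f$ is irreducible.
For all large $s$ the elements $\alpha_i=x_i+f+\pi^s$ are therefore irreducible.
Their reduced norms are monic polynomials in $\pi^s$, so for large $s$ they are non-zero and the $\alpha_i$ are atoms.
Modulo $\pi^s\Lambda$ we have $\alpha_1\cdots\alpha_k\equiv x_1\cdots x_k+f=f$.
Since $f=z^sf$ and $\pi^s=z^s(e+\pi^sf)$, it follows that $\alpha_1\cdots\alpha_k\in z^s\Lambda$.
\end{proof}

\section{Finiteness Results}

In this section $\roi$ is Hermite.
We fix a hereditary order $\roi'\supset\roi$.
For $\fp\in\fM$ let $\kappa_\fp=v_\fp([\roi':\roi])\ge1$ be the length of the $R_\fp$-module $\roi'_\fp/\roi_\fp$, and put $\kappa=\sum_{\fp\in\fM}\kappa_\fp$.
We begin with the upper bounds, which need no assumption on $n$ and no tiling.

\begin{proposition}\label{prop:bound}
Assume that $\fM\subset\TRam(A)$.
Then $\rho(\roi_\fp^\bullet)<\infty$ for every prime $\fp$, and
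\[
\rho(\roi^\bullet)\le n\bigl(\kappa+\Dav(\cC)\bigr)+(n-1)\#\fM .
\]
If $\roi$ is hereditary, then $\rho(\roi^\bullet)\le\max\{1,\Dav(\cC)/2\}$.
\end{proposition}

\begin{proof}
Let $\fp\in\fM$.
By Theorem~\ref{thm:chain}, $\roi'_\fp$ is the valuation ring $\{a\mid\nu_\fp(a)\ge0\}$ of the division ring $A_\fp$.
We have $\pi_\fp^{\kappa_\fp}\roi'_\fp\subset\roi_\fp$ and $\nu_\fp(\pi_\fp)=n$.
So for $a\in\roi_\fp^\bullet$ and $j\ge0$,
\begin{equation}\label{eq:conductor}
\nu_\fp(a)\ge n(\kappa_\fp+j)\quad\Longrightarrow\quad\pi_\fp^{-j}a\in\roi_\fp .
\end{equation}
In particular the atoms of $\roi_\fp^\bullet$ have $\nu_\fp<n(\kappa_\fp+1)$.
For $\fp\notin\fM$ they have $\nu_\fp=1$, by Lemma~\ref{lem:hereditary}.
By \eqref{eq:weight}, all local elasticities are finite.

Let $u$ be an atom of $\roi^\bullet$.
Form the sequence $U$ in $\cC$ that has, for each prime $\fp$, the following $t_\fp$ terms:
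\[
\begin{array}{lll}
t_\fp=\nu_\fp(u)&\text{copies of }g_\fp,&\text{if }\fp\notin\fM,\\[2pt]
t_\fp=\max\{0,\lfloor\nu_\fp(u)/n\rfloor-\kappa_\fp\}&\text{copies of }g_\fp^n,&\text{if }\fp\in\fM.
\end{array}
\]
Consider a non-empty proper subsequence, which takes $j_\fp\le t_\fp$ of the terms belonging to $\fp$.
For $\fp\notin\fM$, Lemma~\ref{lem:hereditary} gives a left divisor $\beta_\fp$ of $u$ in $\roi_\fp^\bullet$ with $\nu_\fp(\beta_\fp)=j_\fp$.
For $\fp\in\fM$ we take the left divisor $\beta_\fp=\pi_\fp^{j_\fp}$, using \eqref{eq:conductor} if $j_\fp>0$.
Then $\beta=(\beta_\fp)$ is a left divisor of $u$ in $\hO^\bullet$ with $0<\Omega(\beta)<\Omega(u)$.
By \eqref{eq:class}, its class $[\beta]$ is the product of the subsequence.
If this were $1$, then \eqref{eq:H} would split $u$ into two non-units of $\roi^\bullet$.
So $U$ has no non-empty proper zero-sum subsequence, and $\sum_\fp t_\fp\le\Dav(\cC)$.
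As $\nu_\fp(u)\le n(t_\fp+\kappa_\fp)+n-1$ for $\fp\in\fM$, we get
\[
1\le\Omega(u)\le n\bigl(\kappa+\Dav(\cC)\bigr)+(n-1)\#\fM ,
\]
and the first bound follows from \eqref{eq:weight}.

If $\fM$ is empty, then $U$ is non-empty and has product $[u]=1$.
So either $U$ is a single trivial term, or it has between $2$ and $\Dav(\cC)$ terms, none of them trivial.
The homomorphism $w=\Omega+\sum_{\fp:\,g_\fp=1}\nu_\fp$ therefore satisfies $2\le w(u)\le\max\{2,\Dav(\cC)\}$ for all atoms $u$.
Now apply \eqref{eq:weight} again.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 5.5]{Bar}}]\label{thm:main}
Suppose that $\roi$ is Hermite, and that $n=2$ or $\roi_\fp$ is tiled for every prime $\fp\notin\TRam(A)$.
Then these conditions are equivalent:
\begin{enumerate}
\item $\rho(\roi^\bullet)<\infty$,
\item $\rho_k(\roi^\bullet)<\infty$ for every $k\ge2$,
\item $\rho_2(\roi^\bullet)<\infty$,
\item $\rho(\roi_\fp^\bullet)<\infty$ for every prime $\fp$,
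\item $\roi_\fp$ is hereditary for every prime $\fp\notin\TRam(A)$.
\end{enumerate}
When they hold,
\[
\rho(\roi^\bullet)\le
\begin{cases}
\max\{1,\Dav(\cC)/2\},&\text{if $\roi$ is hereditary},\\
2n\bigl(\kappa+\Dav(\cC)\bigr),&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
We have $1\Rightarrow2\Rightarrow3$ because $\rho_k\le k\rho$.
Proposition~\ref{prop:bound} shows that 5 implies 1 and 4.
It also gives the bounds, since $\#\fM\le\kappa$.

Suppose that 5 fails at $\fp$.
Then $\roi_\fp$ is tiled or $A_\fp\cong M_2(K_\fp)$, so Proposition~\ref{prop:zero} applies with $k=2$.
Corollary~\ref{cor:local} and Proposition~\ref{prop:lift} give $\rho_2(\roi_\fp^\bullet)=\rho_2(\roi^\bullet)=\infty$.
Hence 3 and 4 both fail.
\end{proof}

For non-hereditary orders the bound in \cite{Bar} is $2n\cdot\#\fM\cdot(\kappa+\Dav(\cC))$, which follows from the one above.

\begin{corollary}\label{cor:split}
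Suppose that $\roi$ is Hermite, and that for every prime $\fp\notin\TRam(A)$ either $\roi_\fp$ is tiled or $A_\fp\cong M_n(K_\fp)$.
The latter is automatic if $A=M_n(K)$ or if $n$ is prime.
Then conditions 1, 2, 4 and 5 of Theorem~\ref{thm:main} are equivalent, and they imply the same bounds.
\end{corollary}

\begin{proof}
If 5 fails at $\fp$, then Proposition~\ref{prop:zero} applies with some $k\ge2$.
As before, $\rho_k(\roi_\fp^\bullet)=\rho_k(\roi^\bullet)=\infty$, so 2 and 4 fail.
The other implications and the bounds are proved as in Theorem~\ref{thm:main}.
\end{proof}

We do not know whether condition 3 can be added to this corollary.

\begin{remark}\label{rem:example}
For arbitrary Hermite orders, 4 does not imply 5.
Let $D\ne K_\fp$ and consider the orders
\[
\Lambda=\begin{pmatrix}R_\fp+\varpi\Delta&\varpi\Delta\\ \Delta&R_\fp+\varpi\Delta\end{pmatrix}
\subset
\Lambda'=\begin{pmatrix}\Delta&\varpi\Delta\\ \Delta&\Delta\end{pmatrix}.
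\]
The ring $\Lambda$ has a homomorphism to the residue field of $R_\fp$, whereas $\Delta$ has none, its residue field being larger.
So $\Lambda$ is not tiled, and hence not hereditary.

Let $a\in\Lambda^\bullet$ with $\nu_\fp(a)\ge2$.
Since $\Lambda'$ is hereditary, Lemma~\ref{lem:hereditary} gives $a=bc$ with non-units $b,c\in\Lambda'$.
For $i=1,2$ put $\epsilon_i=b_{ii}^{-1}$ if $b_{ii}$ is a unit, $\epsilon_i=c_{ii}$ if only $c_{ii}$ is a unit, and $\epsilon_i=1$ if neither is.
Let $\epsilon=\operatorname{diag}(\epsilon_1,\epsilon_2)$.
Because $b_{ii}c_{ii}\equiv a_{ii}$ modulo $\varpi$, both $b\epsilon$ and $\epsilon^{-1}c$ lie in $\Lambda$.
So all atoms of $\Lambda^\bullet$ have $\nu_\fp=1$, and $\rho(\Lambda^\bullet)=1$.

Now take $A=M_2(B)$ for a quaternion algebra $B$ ramified at $\fp$, and let $\roi$ be an order with $\roi_\fp=\Lambda$ that is maximal at all other primes.
It is Hermite by Jacobinski's cancellation theorem \cite[Theorem 51.24]{CR}, as $n>2$.
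It satisfies 4 but not 5.
\end{remark}

\begin{thebibliography}{GHK06}

\bibitem[Bar22]{Bar}
C.~Barendrecht, \emph{Finiteness of elasticities of orders in central simple algebras},
Acta Arith.\ \textbf{206} (2022), 197--221.
Statement numbers refer to the preprint \emph{Elasticities of orders in central simple algebras}, arXiv:2110.08047.

\bibitem[BS18]{BS}
N.~R.~Baeth and D.~Smertnig, \emph{Arithmetical invariants of local quaternion orders},
Acta Arith.\ \textbf{186} (2018), 143--177. arXiv:1706.00572.

\bibitem[CR87]{CR}
C.~W.~Curtis and I.~Reiner, \emph{Methods of Representation Theory, Vol.~II}, Wiley, 1987.

\bibitem[Est91]{Est}
D.~R.~Estes, \emph{Factorization in hereditary orders},
Linear Algebra Appl.\ \textbf{157} (1991), 161--164.

\bibitem[Fr\"o75]{Fro}
A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders},
J.~Reine Angew.\ Math.\ \textbf{274/275} (1975), 112--124.

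\bibitem[GHK06]{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem[Lam01]{Lam}
T.~Y.~Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Springer, 2001.

\bibitem[Rei75]{Rei}
I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem[Sme13]{Sme13}
D.~Smertnig, \emph{Sets of lengths in maximal orders in central simple algebras},
J.~Algebra \textbf{390} (2013), 1--43.

\bibitem[Sme19]{Sme19}
D.~Smertnig, \emph{Factorizations in bounded hereditary Noetherian prime rings},
Proc.\ Edinb.\ Math.\ Soc.\ \textbf{62} (2019), 395--442.

\bibitem[SV19]{SV}
D.~Smertnig and J.~Voight, \emph{Definite orders with locally free cancellation},
Trans.\ London Math.\ Soc.\ \textbf{6} (2019), 53--86.

\end{thebibliography}

\end{document}
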